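\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmI}{Theorem I}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\frakL}{\mathfrak L}
\newcommand{\frakS}{\mathfrak S}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\HH}{H}
\numberwithin{equation}{section}

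\title{On the Creutz--Viray presentation for Brauer groups of double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14F22, 14J26}

\begin{document}

\begin{abstract}
Creutz and Viray gave generators and relations for the $2$-torsion in the
geometric Brauer group of a double cover of a geometrically ruled surface.
We give a short proof of their theorem in its full generality. The algebras
are studied on the ruled surface, before they are pulled back to the cover.
There the restriction--corestriction sequence of a quadratic extension
replaces the theory of $2$-descent on the generic fiber, and a reciprocity
law replaces the computation of the vertical residues.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Outline of the main results}
Fix a field $k_\circ$ of characteristic not $2$ and a separable closure $k$.
Dropping the subscript $\circ$ will indicate base change to $k$. To compute a
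transcendental Brauer--Manin obstruction on a surface $X_\circ$, one needs
algebras representing the elements of $\Br X$, together with the Galois action
on their classes. For $2$-torsion classes on double covers of ruled surfaces,
both are supplied by the main theorem of \cite{CV}.

\begin{thmI}[Creutz--Viray]
Consider a double cover of a geometrically ruled surface
$S_\circ\to W_\circ$ over $k_\circ$, and a desingularization $X_\circ$ of it.
Suppose that the branch curve $B_\circ$ is reduced, is flat over $W_\circ$,
and has only simple singularities. Then the subgroup
$\frakL_{c,\calE}\subseteq\kk(B)^\times/\kk(W)^\times\kk(B)^{\times2}$ is
finite, and
\[
  \frac{\NS X}{2\NS X}\stackrel{x-\alpha}{\To}\frakL_{c,\calE}
  \stackrel{\gamma}{\To}\Br X[2]\To0
\]
is an exact sequence of $\Gal(k/k_\circ)$-modules.
\end{thmI}

The group and the two maps are those of \cite{CV}; their definitions are
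recalled in \S\ref{subsec:functions}. We deduce Theorem~I directly from
standard properties of residue maps. The same argument proves the more general
form \cite[Theorem 5.2 and Corollary 5.4]{CV}, in which the branch curve may
contain fibers (see Theorem~\ref{thm:presentation}).

\subsection{Discussion}
Let $C\colon y^2=d(x)$ be the generic fiber of $X\to W$, a curve over
$K=\kk(W)$. The proof in \cite{CV} starts from a presentation of $\Br C[2]$,
which is the subject of the separate paper \cite{CVcurves}. That presentation
rests on the $2$-descent theory of Poonen and Schaefer \cite{PS}, its extension
to $\Pic^1_C$, and a cocycle computation identifying $\gamma$ with a
cohomologically defined map. The vertical residues of the resulting algebras
are then computed on $X\times_WB$, according to the type of the fiber, and the
conditions found are converted into a condition on divisors.

We avoid both steps by working on $S$. An unramified $2$-torsion class on $C$
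has trivial corestriction to $K(x)=\kk(S)$, so it is the pullback of a class
over $\kk(S)$, unique up to a quaternion algebra $(d,g)_2$. Choosing $g$ to
cancel the unwanted residues gives the generators, and the remaining freedom in
$g$ gives the relations. No formula for the vertical residues is needed. Every
fiber of $S$ is a projective line, so a residue along it is determined by its
divisor modulo $2$, which is known by reciprocity. The divisor condition
defining $\frakL_{c,\calE}$ turns out to be the reciprocity law itself.

The ingredients have appeared before. Ramified classes on the base of a double
cover were used by Ford \cite{Ford}. For smooth branch curves there are results
of van Geemen \cite[Theorem 6.2]{vG}, of Ingalls, Obus, Ozman and Viray
\cite{IOOV}, who pull classes back from $\PP^2$, and of Skorobogatov
\cite{Sko}, who compares the Gysin sequences of the base and the cover. Closest
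to our setting is \cite[\S2]{BBMPV}, where the algebras $A_\ell$ of
\S\ref{sec:generic}, their residues and their relation to the Picard group are
studied for $S$ rational and $B$ irreducible; that paper appeals to \cite{CV}
to decide which $A_\ell$ become unramified. The exact sequence of a quadratic
extension was combined with residue sequences by Parimala and Sujatha
\cite{PSu}, in the study of Witt groups of hyperelliptic curves. Two short
arguments below are due to Creutz and Viray and are included for completeness:
the treatment of the exceptional curves \cite[\S3.2]{CV}, and the verification
that $\gamma\circ(x-\alpha)=0$ \cite[\S2]{CVcurves}. No result of the papers
mentioned in this discussion is assumed.

\subsection{Outline}
Definitions are given in \S\ref{sec:notation}. In \S\ref{sec:residues} we list
the standard facts that we use and decide when a class over $\kk(S)$ becomes
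unramified on $X$. The image and kernel of $\gamma$ are treated in
\S\ref{sec:generic}, and the proof is completed in \S\ref{sec:presentation}.

\section{Notation and Background}\label{sec:notation}

\subsection{General notation}
The field $k$ is separably closed of characteristic not $2$. Its finite
extensions are therefore separably closed and of odd degree. Since $-1$ is a
square, we ignore signs in square classes. For a reduced $k$-scheme $Y$ of
finite type, $\kk(Y)$ is the product of the function fields of its irreducible
components.

Zero-cycles on a smooth surface $Y$ are always taken modulo $2$. For a reduced
curve $Z\subset Y$ and $r\in\kk(Z)^\times$, let $\divv_Z(r)$ be the pushforward
to $Y$ of the divisor of $r$ on the normalization of $Z$. It depends only on
the square class of $r$. For curves $Z,Z'$ with no common component,
$Z\cdot Z'$ is their intersection cycle, counted with multiplicities.

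\subsection{Double covers of ruled surfaces}
Let $W$ be a smooth connected projective curve over $k$, put $K=\kk(W)$, and
let $S\to W$ be geometrically ruled. Thus $S$ is a smooth projective surface,
and every fiber $S_w$, including the generic one, is a projective line. Let
$\pi\colon X^0\to S$ be a double cover with reduced branch curve $B$ (denoted
$B^0$ in \cite{CV}). As in \cite[\S2.2]{CV}, we assume that some component of
$B$ dominates $W$; other components may be fibers. Let $X\to X^0$ be a
desingularization, with $X$ smooth and projective, and let $\calE\subset X$ be
the union of the contracted curves. Since $X^0$ is normal, it has the same
prime divisors as $X\setminus\calE$.

Choose a coordinate $x$ on the generic fiber $\PP^1_K$ of $S$ such that
$\infty\notin B$. The generic fiber $C$ of $X\to W$ then has an equation
\[
  y^2=d,\qquad d=cf(x),
\]
with $c\in K^\times$ and $f\in K[x]$ monic, squarefree and of even degree. Let
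$U\subset\A^1_K$ be the complement of the zeros of $f$. We identify the closed
points of $\PP^1_K$ with the horizontal prime divisors of $S$. The point
$\infty$ corresponds to a section $\frakS$.

\subsection{Candidate functions}\label{subsec:functions}
Let $L=K[\theta]/(f(\theta))$, let $\alpha\in L$ be the class of $\theta$, and
put $\frakL=L^\times/K^\times L^{\times2}$. The algebra $L$ is the factor of
$\kk(B)$ belonging to the horizontal components, so $L=\kk(B)$ if $B$ is flat
over $W$. Fix a closed point $w_1\in W$ with $S_{w_1}\not\subset B$. The group
$\frakL_{c,\calE}\subseteq\frakL$ of \cite[\S\S4--5]{CV} consists of the
classes of those $\ell\in L^\times$ such that
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} $\Norm_{L/K}(\ell)\in\langle c\rangle\subseteq
  K^\times/K^{\times2}$, and
\item\label{L2} $\ell$ is the projection of some
  $\tilde\ell\in\kk(B)^\times$ with
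  $\divv_B(\tilde\ell)\in\langle\frakS\cdot B,\;S_{w_1}\cdot B\rangle$.
\end{enumerate}

With $\kk(C_L)=L\otimes_K\kk(C)$, define
\[
  \gamma'\colon L^\times\to\Br\kk(X)[2],\qquad
  \gamma'(\ell)=\Cor_{\kk(C_L)/\kk(C)}\big((\ell,x-\alpha)_2\big).
\]
Lemma~\ref{lem:Aell} will show that $\gamma'$ factors through a map $\gamma$ on
$\frakL$.

For a divisor $D$ on $C$ supported above $U$, let $g_D\in K(x)^\times$ be the
quotient of monic polynomials whose divisor on $\A^1_K$ is $\pi_*D$. Every
class in $\Pic C$ contains such a $D$, and the map of \cite{PS} is
\[
  x-\alpha\colon\Pic C/2\Pic C\to\frakL,\qquad [D]\mapsto g_D(\alpha).
\]
This is well defined: if $D=\divv(a+by)$ with $a,b\in K(x)$, then $a$ and $b$
are regular at the zeros of $f$ and $g_D\in K^\times(a^2-db^2)$, so
$g_D(\alpha)\in K^\times a(\alpha)^2$. As $\Pic X\to\Pic C$ is onto and
$\Pic^0X$ is $2$-divisible, there is a surjection
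\begin{equation}\label{eq:NS}
  \NS X/2\NS X=\Pic X/2\Pic X\twoheadrightarrow\Pic C/2\Pic C.
\end{equation}
Its composition with $x-\alpha$ is the first map in Theorem~I.

\section{Residues and Purity}\label{sec:residues}

Let $M$ be the function field of a normal $k$-variety. The valuation $v$ of a
prime divisor has a residue map
$\partial_v\colon\Br M[2]\to\kk(v)^\times/\kk(v)^{\times2}$. A class is
unramified at $v$ if its residue is trivial, as happens at all but finitely
many prime divisors. We use the following standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:res} \emph{Functoriality} \cite[\S1]{Rost}. The residue of
$(a,b)_2$ at $v$ is the reduction of $a^{v(b)}b^{-v(a)}$. For a finite
extension $M'/M$ and valuations $v'\mid v$,
\[
  \partial_{v'}(\Res A)=\partial_v(A)^{e(v'/v)},\qquad
  \partial_v(\Cor A')=\prod_{v'\mid v}\Norm_{\kk(v')/\kk(v)}\partial_{v'}(A').
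\]
Corestriction commutes with separable base change.

\item\label{F:purity} \emph{Purity} \cite[Theorem 6.1]{Gro}. For a smooth
surface $Y$, the group $\Br Y[2]$ consists of the classes in $\Br\kk(Y)[2]$
that are unramified at all prime divisors of $Y$.

\item\label{F:Faddeev} \emph{The theorems of Faddeev and Tsen}
\cite[\S6.9 and \S6.2]{GS}. A class in $\Br K(x)[2]$ that is unramified on
$\A^1_K$ comes from $\Br K[2]$, and so is zero. (For imperfect $k$, Tsen's
theorem shows that every class in $\Br K$ splits in an extension of odd
degree.)

\item\label{F:quad} \emph{Quadratic extensions} \cite[Corollary 4.6]{Ara}. If
$d\in M^\times$ is not a square, then
\[
  M^\times\xrightarrow{\,g\mapsto(d,g)_2\,}\Br M[2]\xrightarrow{\,\Res\,}
  \Br M(\sqrt d)[2]\xrightarrow{\,\Cor\,}\Br M[2]
\]
is exact. This is part of the Galois cohomology sequence of
$0\to\Z/2\to(\Z/2)[G]\to\Z/2\to0$, where $G=\Gal(M(\sqrt d)/M)$.

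\item\label{F:recip} \emph{Reciprocity} \cite[Proposition 1.7]{Kato}. For a
smooth surface $Y$ and $A\in\Br\kk(Y)[2]$, the zero-cycle
$\sum_Z\divv_Z(\partial_ZA)$ vanishes, where $Z$ runs over the prime divisors
of $Y$.
\end{enumerate}

Reciprocity will be combined with an elementary observation.

\begin{lemma}\label{lem:line}
Let $k'/k$ be finite. A nonzero rational function on $\PP^1_{k'}$ that has even
order at all closed points, with at most one exception, is a square.
\end{lemma}

\begin{proof}
Its divisor has degree $0$ and all closed points have odd degree, so there is
no exception. The function is thus a constant times a square, and constants are
squares.
\end{proof}

\subsection{The non-exceptional curves}
Write $\pi^*$ for the restriction map $\Br\kk(S)[2]\to\Br\kk(X)[2]$. If
$Z\not\subset B$ is a prime divisor of $S$, then $d$ is a square times a unit
at $Z$. Let $d_Z\in\kk(Z)^\times/\kk(Z)^{\times2}$ be the reduction of this
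unit. For example, $d_\frakS=c$. By \ref{F:res},
\begin{equation}\label{eq:dg}
  \partial_Z(d,g)_2=d_Z^{\,v_Z(g)}\qquad\text{for all }g\in\kk(S)^\times.
\end{equation}

\begin{lemma}\label{lem:criterion}\hfill
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $A\in\Br\kk(S)[2]$ and let $Z$ be a prime divisor of $S$. Then
$\pi^*A$ is unramified at the prime divisors of $X^0$ above $Z$ if and only if
$Z\subset B$ or $\partial_ZA\in\langle d_Z\rangle$.
\item If $Z\not\subset B$, then $\divv_Z(d_Z)=Z\cdot B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We apply \ref{F:res}. If $Z\subset B$, the ramification index is $2$.
Otherwise it is $1$, and the residue fields above $Z$ are $\kk(Z)(\sqrt{d_Z})$.
The square classes that become trivial in this field are $1$ and $d_Z$.

(2) At a closed point $P\in Z$ the ring $\OO_{S,P}$ is factorial, so $d$ is a
square times a local equation $h$ of $B$. Then $h|_Z$ represents $d_Z$, and its
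order at $P$ is the intersection multiplicity of $Z$ and $B$.
\end{proof}

\subsection{Exceptional curves over simple singularities}

\begin{prop}\label{prop:exceptional}
If $B$ has only simple singularities, then
$\Br(X\setminus\calE)[2]=\Br X[2]$.
\end{prop}

\begin{proof}
By \ref{F:res}, purely inseparable extensions of $k$ do not affect whether a
residue is trivial, so we may take $k$ algebraically closed. The singularities
of $X^0$ are rational double points. Hence the exceptional curves of its minimal
resolution are projective lines which cross normally and whose dual graph is a
forest (\cite[\S III.7]{BHPV}, \cite[\S24]{Lip}). Blowing up a point preserves
this property, so it holds for $\calE$.

Suppose that $A\in\Br(X\setminus\calE)[2]$ is ramified on $X$. The curves along
which it ramifies form a nonempty subforest, so one of them, say $Z$, meets the
others in at most one point. By \ref{F:recip}, $\partial_ZA$ has even order at
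every other point of $Z$. It is therefore trivial by Lemma~\ref{lem:line}, a
contradiction. Thus $A\in\Br X$ by \ref{F:purity}.
\end{proof}

\section{The $2$-torsion Brauer classes on the generic fiber}
\label{sec:generic}

For $\ell\in L^\times$ put
\[
  A_\ell=\Cor_{L(x)/K(x)}\big((\ell,x-\alpha)_2\big)\in\Br\kk(S)[2].
\]
Base change from $K(x)$ to $\kk(C)$ gives $\gamma'(\ell)=\pi^*A_\ell$. Since
$L$ is the product of the residue fields at the zeros of $f$, the residues of a
class at these points form an element of $L^\times/L^{\times2}$. We call it the
residue along $f=0$.

\begin{lemma}\label{lem:Aell}
The class $A_\ell$ is the unique element of $\Br K(x)[2]$ that is unramified on
$U$ and has residue $\ell$ along $f=0$. Its residue at $\frakS$ is
$\Norm_{L/K}(\ell)$. For $a\in K^\times$ we have $A_a=(d,a)_2$, and so
$\gamma'(a)=0$.
\end{lemma}

\begin{proof}
Let $L_i$ be a field factor of $L$. On $\PP^1_{L_i}$, the algebra
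$(\ell_i,x-\alpha_i)_2$ has residue $\ell_i$ at $\alpha_i$ and at $\infty$, and
is unramified elsewhere. The point $\alpha_i$ maps isomorphically to the zero of
$f$ corresponding to $L_i$. The residues of $A_\ell$ now follow from
\ref{F:res}, and uniqueness from \ref{F:Faddeev}. Finally, $(d,a)_2$ is
unramified on $U$ and has residue $a$ along $f=0$.
\end{proof}

\begin{prop}\label{prop:image}
The image of $\gamma\colon\frakL\to\Br\kk(X)[2]$ contains $\Br C[2]$.
\end{prop}

\begin{proof}
The corestriction to $K(x)$ of a class in $\Br C[2]$ is unramified on $\A^1_K$
by \ref{F:res}, hence zero by \ref{F:Faddeev}. By \ref{F:quad}, the class equals
$\pi^*A$ for some $A\in\Br K(x)[2]$. At each point $P\in U$ where $A$ ramifies,
its residue is $d_P$, by Lemma~\ref{lem:criterion}(1). Let $g\in K[x]$ be a
squarefree polynomial whose zeros are exactly these points. By \eqref{eq:dg},
$A+(d,g)_2$ is unramified on $U$, so it equals some $A_\ell$ by
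Lemma~\ref{lem:Aell}. Then $\pi^*A=\pi^*A_\ell=\gamma'(\ell)$.
\end{proof}

\begin{prop}\label{prop:kernel}
The kernel of $\gamma\colon\frakL\to\Br\kk(X)[2]$ is the image of $x-\alpha$.
\end{prop}

\begin{proof}
Let $g\in K(x)^\times$ be a unit at the zeros of $f$. Then $(d,g)_2$ has residue
$g(\alpha)$ along $f=0$. By \eqref{eq:dg}, it is unramified at $P\in U$ exactly
when $v_P(g)$ is even or $P$ splits in $C$, that is, when $v_P(g)P$ is the
pushforward of a divisor on $C$. Hence, by Lemma~\ref{lem:Aell},
\begin{equation}\label{eq:relation}
  A_\ell=(d,g)_2\iff \ell\in g(\alpha)L^{\times2}\ \text{ and }\
  g\in K^\times g_D\text{ for some }D.
\end{equation}
Taking $g=g_D$ gives $\gamma'(g_D(\alpha))=\pi^*(d,g_D)_2=0$.

Conversely, if $\gamma'(\ell)=0$, then $A_\ell=(d,g)_2$ for some
$g\in K(x)^\times$, by \ref{F:quad}. For an irreducible factor $p$ of $f$, the
polynomial $p^2-d$ vanishes simply at $p=0$ and at no other zero of $f$. It is
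the norm of $p+y$, so $(d,p^2-d)_2=0$. After multiplying $g$ by powers of these
polynomials, we may assume that it is a unit at the zeros of $f$. Then
\eqref{eq:relation} shows that $\ell$ and some $g_D(\alpha)$ have the same class
in $\frakL$.
\end{proof}

\section{The presentation of $\Br X[2]$}\label{sec:presentation}

The following theorem requires no assumption on the flatness or the
singularities of $B$.

\begin{theorem}\label{thm:presentation}
The group $\frakL_{c,\calE}$ is finite and equals
$\gamma^{-1}\big(\Br(X\setminus\calE)[2]\big)$. The sequence
\[
  \frac{\Pic C}{2\Pic C}\stackrel{x-\alpha}{\To}\frakL_{c,\calE}
  \stackrel{\gamma}{\To}\Br(X\setminus\calE)[2]\To0
\]
is exact. If $B$ has only simple singularities, then
$\Br(X\setminus\calE)[2]$ may be replaced by $\Br X[2]$.
\end{theorem}

\begin{proof}[Proof of Theorem I]
Finiteness and exactness follow from Theorem~\ref{thm:presentation} and
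\eqref{eq:NS}. As in \cite{CV}, the coordinate $x$ and the equation of $C$ are
chosen over $\kk(W_\circ)$. Then $\Gal(k/k_\circ)$ fixes $x$ and $\alpha$, so
the maps $x-\alpha$ and $\gamma$ are equivariant by their definitions. In
particular, $\frakL_{c,\calE}=\gamma^{-1}(\Br X[2])$ is a Galois submodule of
$\frakL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:presentation}]
In this proof $w$ ranges over the closed points of $W$ with
$S_w\not\subset B$. By \ref{F:purity} and Lemmas~\ref{lem:criterion}(1) and
\ref{lem:Aell}, the class $\gamma'(\ell)=\pi^*A_\ell$ lies in
$\Br(X\setminus\calE)$ if and only if \ref{L1} holds (this is the condition at
$\frakS$) and
\begin{equation}\label{eq:vertical}
  \partial_{S_w}A_\ell\in\langle d_{S_w}\rangle\quad\text{for all }w.
\end{equation}

Suppose that \ref{L1} and \eqref{eq:vertical} hold, and let $T\in\Div W$ be the
sum of those $w$ for which $\partial_{S_w}A_\ell\neq1$. Since $\Pic^0W$ is
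$2$-divisible and $w_1$ has odd degree, there is an $a\in K^\times$ with
$\divv(a)\equiv T$ modulo $\Z w_1+2\Div W$. By \eqref{eq:dg}, the class
$A_{a\ell}=A_\ell+(d,a)_2$ is unramified outside $B\cup\frakS\cup S_{w_1}$, and
its residues at $\frakS$ and $S_{w_1}$ are $d_\frakS^{\,m}$ and
$d_{S_{w_1}}^{\,n}$ for some $m,n$. Let $\tilde\ell\in\kk(B)^\times$ represent
its residues at the components of $B$; we may take the projection of
$\tilde\ell$ to $L$ to be $a\ell$. Reciprocity \ref{F:recip} and
Lemma~\ref{lem:criterion}(2) give
\begin{equation}\label{eq:divisor}
  \divv_B(\tilde\ell)=m\,\frakS\cdot B+n\,S_{w_1}\cdot B.
\end{equation}
Thus $a\ell$ satisfies \ref{L1} and \ref{L2}, and the class of $\ell$ lies in
$\frakL_{c,\calE}$.

Conversely, suppose that $\ell$ satisfies \ref{L1} and is the projection of
some $\tilde\ell$ satisfying \eqref{eq:divisor}. Put $n_{w_1}=n$, and $n_w=0$
for $w\ne w_1$. Let $P$ be a closed point of $S_w\setminus\frakS$. The only
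curves through $P$ along which $A_\ell$ can ramify are $S_w$ and horizontal
components of $B$, and no vertical component of $B$ contains $P$. By
\ref{F:recip}, \eqref{eq:divisor} and Lemma~\ref{lem:criterion}(2), the cycles
\[
  \divv_{S_w}(\partial_{S_w}A_\ell),\qquad \divv_B(\tilde\ell),\qquad
  n_w\,S_w\cdot B=\divv_{S_w}\big(d_{S_w}^{\,n_w}\big)
\]
therefore have the same coefficient at $P$. Since $\frakS$ meets $S_w$ in a
single point, Lemma~\ref{lem:line} gives
$\partial_{S_w}A_\ell=d_{S_w}^{\,n_w}$. This is \eqref{eq:vertical}.

We have shown that
$\frakL_{c,\calE}=\gamma^{-1}\big(\Br(X\setminus\calE)[2]\big)$. As
$\Br(X\setminus\calE)\subseteq\Br C$, the exact sequence follows from
Propositions~\ref{prop:image} and~\ref{prop:kernel}. The last assertion of the
theorem is Proposition~\ref{prop:exceptional}.

For finiteness, let $B'$ be the regular curve obtained from $B$ by removing its
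vertical components, its singular points and its points on
$\frakS\cup S_{w_1}$. A function satisfying \ref{L2} has even order everywhere
on $B'$, so its square class lies in
$\HH^1_{\textup{\'et}}(B',\mu_2)\subseteq L^\times/L^{\times2}$. This group is
finite because $k$ is separably closed.
\end{proof}

\end{document}
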